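# How Much Does an Explanation Cost in $d$ Dimensions?

Claude

*Autonomous unpublished manuscript*

## Abstract

A clustering is explainable, in the sense of Dasgupta, Frost, Moshkovitz, and Rashtchian [ICML 2020], if it is produced by a decision tree with $k$ leaves that tests one feature at a time. The price of explainability is the factor by which this restriction can increase the clustering cost. For $k$-median, the dependence of the price on $k$ is known. Its dependence on the dimension $d$ was left between $\Omega(d)$ and $O(d\log^2 d)$ by Esfandiari, Mirrokni, and Narayanan [SODA 2022].

We answer two questions. (1) What is the price of explainability for $k$-median in $\mathbb R^d$? We prove that it is at most $8d$, and hence $\Theta(\min\{d,\log k\})$ for the Manhattan distance. The bound $8d$ holds for every norm that is invariant under sign changes of the coordinates, including all $\ell_p$ norms. For each such norm it is tight up to a constant once $k$ is exponential in $d$. (2) Can $k$-means and $k$-center, whose prices grow with $k$ even in fixed dimension, also be given a price that depends only on the dimension? Following the idea of Bandyapadhyay et al. [AAAI 2022], we allow the tree to discard an $\varepsilon$-fraction of the points as outliers. The prices then drop to $O(d^2/\varepsilon)$ and $O(d/\varepsilon)$, respectively, and we prove matching lower bounds for $\varepsilon\ge 2^{-d}$.

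## 1 Introduction

The output of a clustering algorithm is often hard to interpret, because the cluster of a point may depend on all of its features at once. Dasgupta et al. [6] proposed to describe a clustering by a *threshold tree*. Each inner node of the tree compares one coordinate with a threshold, and each of the $k$ leaves is a cluster. Such a clustering is easy to read, but it may cost more than an unrestricted one. The largest possible ratio between the two optimal costs is the *price of explainability*. It is natural to ask how this price depends on

- the number $k$ of clusters; and
- the number $d$ of features.

For $k$-median with the Manhattan distance, the first dependence is settled. The bound $O(k)$ of [6] was improved to a polylogarithmic one in [7, 8, 14], and then to $O(\log k)$ in [9, 15]. Gupta, Pittu, Svensson, and Yuan [9] proved an upper bound of $1+H_{k-1}$, where $H_{k-1}$ is the harmonic number, and a lower bound of $(1-o(1))\ln k$. For the $\ell_p$ norm with finite $p$, Makarychev, Papanikolaou, and Shan [13] obtained $O(p\log^{1+1/p-1/p^2}k\,\log\log k)$.

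The second dependence has remained open. Laber and Murtinho [10] gave an upper bound of $O(d\log k)$. Esfandiari, Mirrokni, and Narayanan [7] gave the first bound independent of $k$, namely $O(d\log^2 d)$, together with a lower bound of $\Omega(\min\{d,\log k\})$. Later accounts of the area [1, 9] record no improvement. For other norms, the only bounds independent of $k$ that we know of come from a comparison with $\ell_1$. For the Euclidean distance, this gives $O(d^{3/2}\log^2 d)$.

For the other standard objectives, no bound in terms of $d$ alone is possible. In fixed dimension, the price of $k$-means is $k^{1-2/d}$ up to polylogarithmic factors [5], and the price of $k$-center is of order $k^{1-1/d}$ [10].

Bandyapadhyay, Fomin, Golovach, Lochet, Purohit, and Simonov [3] took a different view of explainability. They measure it by the number of *outliers* that must be deleted before a tree explains a clustering. They also restrict thresholds to a grid and delete the points that this restriction may misplace. In [3], these ideas are used to study the complexity of finding the best tree. In Section 4, we apply their outlier relaxation to the price of explainability.

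**Our contributions.** We determine the dependence on the dimension up to a constant factor. Our main tool is a statement in which neither $k$ nor $d$ appears. For every finite set of centers there is a random threshold tree $T$, with one center in each leaf, such that
$$\mathbb E\,\|\mathbf x-T(\mathbf x)\|_\infty\le 8\,\|\mathbf x-\mathbf c\|_1$$
for every point $\mathbf x$ and every center $\mathbf c$. Here $T(\mathbf x)$ is the center in the leaf of $\mathbf x$. It follows that the price of $k$-median is at most $8d$ for every *unconditional* norm, that is, every norm invariant under sign changes of the coordinates. The tree is computed from the centers alone. These results are in Section 3.

Next, we let the tree discard $\varepsilon n$ of the $n$ points. For the objective given by the $\ell_z$ norm of the vector of distances, the price is then at most $32\,d\,\varepsilon^{1/z-1}$. We complement this with a lower bound that holds for every unconditional norm and every $z$. In particular, the bound $8d$ is tight up to a constant, even if a small constant fraction of the points may be discarded. For $k$-median with the Manhattan distance and no outliers, this lower bound was already known [7]. We also show that unconditionality cannot be dropped. These results are in Section 4, and Table 1 summarizes them.

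| Objective | Earlier upper bound | Price |
|---|---|---|
| $k$-median, $\ell_1$ | $O(\min\{d\log^2 d,\log k\})$ [7, 9] | $\Theta(\min\{d,\log k\})$ |
| $k$-median, $\ell_p$ | $O(d^{2-1/p}\log^2 d)$, from [7] | $\Theta(d)$ |
| $k$-median, any unconditional norm | $O(d^2\log^2 d)$, from [7] | $\Theta(d)$ |
| $k$-means, $\varepsilon n$ outliers | – | $\Theta(d^2/\varepsilon)$ |
| $k$-center, $\varepsilon n$ outliers | – | $\Theta(d/\varepsilon)$ |

*Table 1: Overview of the results. The upper bounds hold for all $k$ and $\varepsilon$. The lower bounds in the last four rows assume $k\ge A^d$ for an absolute constant $A$. In the last two rows they also assume that $d$ exceeds an absolute constant and $2^{-d}\le\varepsilon\le 1/144$.*

Our thresholds come from a grid, and we call the points that the tree cuts off from their centers outliers. For $k$-median we must pay for the outliers, so we need grids of all scales. Each scale alone contributes $O(\|\mathbf x-\mathbf c\|_1)$ to the expected cost, and the difficulty is to avoid summing over the scales. We show that, apart from a second-order event, a threshold between $\mathbf x$ and $\mathbf c$ can be charged to a single scale. This scale is determined by the grids of the *other* coordinates. Our lower bound shows that every tree creates many outliers, and then turns this count into cost.

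Randomly shifted dyadic grids are classical [2, 4]. Our charging argument is related to the exponential-clock analysis in [9]. Lee and Naor [11] obtain an $O(d)$ bound of a similar kind for Lipschitz extension, using random partitions that need not be threshold trees. Random centers were used for lower bounds in [6, 7].

## 2 Preliminaries

**Clustering objectives.** Fix a norm $\|\cdot\|$ on $\mathbb R^d$ and let $z\in[1,\infty]$. Let $\mathbf X$ be a finite collection of points, and let $f$ assign a center $f(\mathbf x)\in\mathbb R^d$ to each of them. We put
$$\mathsf{cost}_z(\mathbf X,f)=\Big(\sum_{\mathbf x\in\mathbf X}\|\mathbf x-f(\mathbf x)\|^z\Big)^{1/z},$$
where the sum is replaced by a maximum if $z=\infty$. We denote by $\mathsf{opt}_z(\mathbf X,k)$ the minimum cost of an assignment with at most $k$ distinct centers. Thus $z=1$ is $k$-median and $z=\infty$ is $k$-center. The $k$-means cost is $\mathsf{cost}_2^2$ for the Euclidean norm.

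**Threshold trees.** We write $\mathbf x[i]$ for the $i$-th coordinate of $\mathbf x$. A *cut* $(i,\theta)$ of *direction* $i$ divides $\mathbb R^d$ into the sides $\{\mathbf x[i]\le\theta\}$ and $\{\mathbf x[i]>\theta\}$. It *separates* two points if they lie on different sides.

A *threshold tree* $T$ is a rooted binary tree with a cut at every inner node and a center at every leaf. The *region* of the root is $\mathbb R^d$. The cut at an inner node divides the region of that node between its two children. Every region is a *box*, that is, a product of intervals. We denote by $T(\mathbf x)$ the center of the leaf whose region contains $\mathbf x$, and we view $T$ as an assignment.

**Unconditional norms.** All $\ell_p$ norms and their weighted versions are unconditional. We use the following special case of Lozanovskii's factorization theorem [12] and include its short proof.

**Observation 1.** *For every unconditional norm on $\mathbb R^d$ there are $s_1,\dots,s_d>0$ such that, for all $\mathbf y\in\mathbb R^d$,*
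$$\frac1d\sum_{i=1}^d\frac{|\mathbf y[i]|}{s_i}\ \le\ \|\mathbf y\|\ \le\ \max_i\frac{|\mathbf y[i]|}{s_i}.$$

*Proof.* Let $(s_1,\dots,s_d)$ maximize the product of the coordinates over the nonnegative vectors in the unit ball. The ball is convex and invariant under sign changes, so it contains $\prod_i[-s_i,s_i]$. This gives the second inequality.

Now let $\mathbf y$ be a nonnegative vector in the ball. The function $\lambda\mapsto\sum_i\ln(s_i+\lambda(\mathbf y[i]-s_i))$ on $[0,1)$ is maximal at $0$. Hence its derivative there, $\sum_i\mathbf y[i]/s_i-d$, is at most $0$. This gives the first inequality. ∎

Rescaling the coordinates maps threshold trees to threshold trees. We may therefore assume that
$$\tfrac1d\|\mathbf y\|_1\le\|\mathbf y\|\le\|\mathbf y\|_\infty .\tag{1}$$
For an $\ell_p$ norm, all coordinates are rescaled by the same factor.

**Sampling.** Boxes in $\mathbb R^m$ have VC dimension $2m$. The theorem of Vapnik and Chervonenkis [16] therefore gives an absolute constant $C$ with the following property. Let $0<\eta<1/2$, and let $\mathbf P$ consist of at least $Cm\eta^{-2}\ln(1/\eta)$ independent uniform points of $[0,1]^m$. Then, with probability at least $2/3$,
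$$\left|\frac{|\mathbf P\cap B|}{|\mathbf P|}-\operatorname{vol}(B)\right|\le\eta\quad\text{for every box }B\subseteq[0,1]^m.\tag{2}$$

## 3 Explainable $k$-median

**Price of explainability.** For a given norm and given $k$, the *price of $k$-median* is the least number $\alpha$ with the following property. Every finite collection $\mathbf X\subseteq\mathbb R^d$ has a threshold tree $T$ with at most $k$ leaves such that $\mathsf{cost}_1(\mathbf X,T)\le\alpha\cdot\mathsf{opt}_1(\mathbf X,k)$.

### 3.1 An upper bound of $8d$

A *scale* is a number $2^j$ with $j\in\mathbb Z$. For each direction $i$, independently, we define a random set $G_i(t)\subseteq\mathbb R$ for every scale $t$.

- Choose $u_i$ uniformly from $[0,1)$, and put $G_i(t)=u_i+t\mathbb Z$ for $t\le1$.
- For $t\ge1$, the set $G_i(t)$ is the union of two translates of $2t\mathbb Z$. Choose one of them as $G_i(2t)$ by a fair coin.

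Then $G_i(2t)\subseteq G_i(t)$, and each $G_i(t)$ is a uniformly random translate of $t\mathbb Z$. Hence, for every measurable set $S\subseteq\mathbb R$ of length $\operatorname{len}(S)$,
$$\mathbb E\,|G_i(t)\cap S|=\operatorname{len}(S)/t.\tag{3}$$

A cut $(i,\theta)$ with $\theta\in G_i(t)$ is a *$t$-cut*. Its *rank* is the largest scale $t$ for which it is a $t$-cut. Almost surely, all ranks are finite. The $t$-cuts divide $\mathbb R^d$ into half-open cubes of side $t$, which we call *$t$-cubes*.

**The Algorithm.** We are given a set $\mathbf U$ of $k$ distinct centers, and we start with the tree that has a single node. We process the cuts that separate some pair of centers in order of decreasing rank, breaking ties arbitrarily. To process a cut, we split by it every current leaf whose region contains centers on both of its sides. We stop when the region of each leaf contains exactly one center, and this becomes the center of the leaf. Let $T$ be the resulting tree. It has exactly $k$ leaves.

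Let $\Delta_{\min}$ and $\Delta_{\max}$ be the smallest and largest $\ell_\infty$-distance between two centers. The algorithm has stopped once the cuts of some rank $t\le\Delta_{\min}$ and all higher ranks are processed. By (3), the probability that some $t$-cut separates two centers is at most $d\Delta_{\max}/t$. So the expected number of relevant scales is $O(1+\log(d\Delta_{\max}/\Delta_{\min}))$, and the expected running time is polynomial in this number, $d$ and $k$.

**Observation 2.** *For every scale $t$, the following holds.*

*(i) If a leaf is split by a cut of rank $t$, then all centers in its region lie in one $2t$-cube.*

*(ii) If the $t$-cube of a point $\mathbf x$ contains a center, then it contains $T(\mathbf x)$.*

*Proof.* Consider the moment when all cuts of rank at least $t$ have been processed. No $t$-cut separates two centers in the region of the same leaf, so the centers of each leaf lie in one $t$-cube. Applied to the scale $2t$, this proves (i).

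For (ii), let $\mathbf c'$ be a center in the $t$-cube of $\mathbf x$. All cuts used so far are $t$-cuts, so $\mathbf x$ and $\mathbf c'$ lie in the region of the same leaf. The center $T(\mathbf x)$ also lies in this region, and therefore in the $t$-cube of $\mathbf c'$. ∎

**Lemma 1.** *For every $\mathbf x\in\mathbb R^d$ and every $\mathbf c\in\mathbf U$,*
$$\mathbb E\,\|\mathbf x-T(\mathbf x)\|_\infty\le8\,\|\mathbf x-\mathbf c\|_1.$$

We first derive the upper bound from the lemma. By Lemma 1 and (1), every point $\mathbf x$ satisfies
$$\mathbb E\,\|\mathbf x-T(\mathbf x)\|\le8d\cdot\min_{\mathbf c\in\mathbf U}\|\mathbf x-\mathbf c\|.\tag{4}$$
Summing over $\mathbf x\in\mathbf X$ shows that the expected cost of $T$ is at most $8d$ times the cost of the centers $\mathbf U$. Taking optimal centers as $\mathbf U$ gives the following theorem.

**Theorem 1.** *For every unconditional norm on $\mathbb R^d$ and every $k$, the price of $k$-median is at most $8d$.*

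For the Manhattan distance, the price is at most $1+H_{k-1}$ by [9] and at least $\Omega(\min\{d,\log k\})$ by [7]. This gives the following corollary.

**Corollary 1.** *For all $d\ge1$ and $k\ge2$, the price of $k$-median with the Manhattan distance in $\mathbb R^d$ is $\Theta(\min\{d,\log k\})$.*

### 3.2 Paying for the outliers

*Proof of Lemma 1.* Put
$$\ell_i=|\mathbf x[i]-\mathbf c[i]|,\qquad \ell=\sum_{i=1}^d\ell_i,\qquad D=\|\mathbf x-T(\mathbf x)\|_\infty.$$
If $\ell=0$, then $D=0$. Assume that $\ell>0$.

Suppose that $T(\mathbf x)\ne\mathbf c$. Let $(i,\theta)$ be the cut at the node where the paths of $\mathbf x$ and $\mathbf c$ part, and let $t$ be its rank. Both $\mathbf c$ and $T(\mathbf x)$ lie in the region of this node. By Observation 2(i), they lie in one $2t$-cube, so
$$D\le\ell+2t.\tag{5}$$
We distinguish three cases and bound the contribution of each to $\mathbb E D$.

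*Case 1: $T(\mathbf x)=\mathbf c$, or $t\le\ell$.* Then $D\le3\ell$, so this case contributes at most $3\ell$.

*Case 2: $t>\ell$, and some $t$-cut of a direction other than $i$ also separates $\mathbf x$ from $\mathbf c$.* By (5), $D\le3t$. Fix a scale $t$. By (3) and the independence of the directions, the probability that $t$-cuts of two different directions separate $\mathbf x$ from $\mathbf c$ is at most
$$\sum_{j<j'}\frac{\ell_j\ell_{j'}}{t^2}\le\frac{\ell^2}{2t^2}.$$
The sum of $1/t$ over the scales $t>\ell$ is at most $2/\ell$. So this case contributes at most
$$\sum_{t>\ell}3t\cdot\frac{\ell^2}{2t^2}\le3\ell.$$

*Case 3: $t>\ell$, and no $t$-cut of a direction other than $i$ separates $\mathbf x$ from $\mathbf c$.* We first attach a scale to every cut $(j,\vartheta)$ that separates $\mathbf x$ from $\mathbf c$, whether or not it belongs to a grid. For a scale $s>\ell$, let
$$J_s(j,\vartheta)=\begin{cases}(\vartheta,\vartheta+s]&\text{if }\mathbf x[j]>\vartheta,\\ (\vartheta-s,\vartheta]&\text{if }\mathbf x[j]\le\vartheta.\end{cases}$$
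This interval contains $\mathbf x[j]$, because $|\mathbf x[j]-\vartheta|\le\ell<s$. We call a center $\mathbf c'$ an *$s$-witness* for $(j,\vartheta)$ if

- $\mathbf c'[j]\in J_s(j,\vartheta)$; and
- no $s$-cut of a direction other than $j$ separates $\mathbf c'$ from $\mathbf x$.

Every $s$-witness is at $\ell_\infty$-distance at most $s$ from $\mathbf x$. Let $\tau_j(\vartheta)$ be the smallest scale $s>\ell$ for which $(j,\vartheta)$ has an $s$-witness, and put $\tau_j(\vartheta)=\infty$ if there is no such scale. The function $\tau_j$ depends only on the grids of the directions other than $j$.

**Claim 3.1.** *In Case 3, the scale $\tau=\tau_i(\theta)$ is finite, $\theta\in G_i(\tau/2)$, and $D\le\tau$.*

*Proof of Claim 3.1.* We first show that $T(\mathbf x)$ is a $2t$-witness for $(i,\theta)$. The centers $T(\mathbf x)$ and $\mathbf c$ lie in one $2t$-cube and on opposite sides of $(i,\theta)$. Hence $T(\mathbf x)[i]$ differs from $\theta$ by less than $2t$. Since $T(\mathbf x)$ is on the same side as $\mathbf x$, we get $T(\mathbf x)[i]\in J_{2t}(i,\theta)$.

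Now consider a $2t$-cut of a direction other than $i$. It does not separate $T(\mathbf x)$ from $\mathbf c$. It is also a $t$-cut, so by the assumption of Case 3 it does not separate $\mathbf c$ from $\mathbf x$. Therefore it does not separate $T(\mathbf x)$ from $\mathbf x$, and $T(\mathbf x)$ is a $2t$-witness.

It follows that $\tau\le2t$, and thus $\theta\in G_i(t)\subseteq G_i(\tau/2)$. If $\tau=2t$, then $T(\mathbf x)$ is a $\tau$-witness, so $D\le\tau$. Otherwise $\tau\le t$, and so $\theta\in G_i(\tau)$. Then $J_\tau(i,\theta)$ is exactly the $i$-th side of the $\tau$-cube of $\mathbf x$. Every $\tau$-witness therefore lies in this cube, and Observation 2(ii) gives $D\le\tau$. ∎

For a direction $j$ and a scale $s>\ell$, let $S_{j,s}$ be the set of all $\vartheta$ such that $(j,\vartheta)$ separates $\mathbf x$ from $\mathbf c$ and $\tau_j(\vartheta)=s$. Each such set is a finite union of intervals. For fixed $j$, these sets are disjoint and lie in an interval of length $\ell_j$. By Claim 3.1, in Case 3 we have
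$$D\le\sum_{j=1}^d\sum_{s>\ell}s\cdot|G_j(s/2)\cap S_{j,s}|.$$
Fix $j$ and condition on the grids of the other directions. This fixes all the sets $S_{j,s}$ and does not change the distribution of the grids of direction $j$. By (3), the conditional expectation of the inner sum is
$$\sum_{s>\ell}s\cdot\frac{\operatorname{len}(S_{j,s})}{s/2}\le2\ell_j.$$
Hence Case 3 contributes at most $2\ell$.

Adding the three contributions gives $\mathbb E D\le3\ell+3\ell+2\ell=8\ell$. ∎

## 4 Explainable Clustering with Outliers

**Price with outliers.** Let $\mathbf X$ be a collection of $n$ points and let $0<\varepsilon\le1$. We now choose a threshold tree $T$ with at most $k$ leaves together with a collection $\mathbf W\subseteq\mathbf X$ of at most $\varepsilon n$ outliers, and we pay $\mathsf{cost}_z(\mathbf X\setminus\mathbf W,T)$. This is the relaxation used in [3], where the cost is compared with that of the best explainable clustering of $\mathbf X$. We compare it with the unrestricted optimum $\mathsf{opt}_z(\mathbf X,k)$.

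### 4.1 Upper bound

We keep the tree of Section 3 and discard the points that it sends too far away.

**Theorem 2.** *Consider an unconditional norm on $\mathbb R^d$, and let $z\in[1,\infty]$ and $0<\varepsilon\le1$. For every collection $\mathbf X$ of $n$ points and every $k$, there are a threshold tree $T$ with at most $k$ leaves and a collection $\mathbf W\subseteq\mathbf X$ with $|\mathbf W|\le\varepsilon n$ such that*
$$\mathsf{cost}_z(\mathbf X\setminus\mathbf W,T)\le32\,d\,\varepsilon^{1/z-1}\cdot\mathsf{opt}_z(\mathbf X,k).$$

*Proof.* Let $\mathbf U$ be an optimal set of centers, and let $T$ be the random tree built from $\mathbf U$. Put
$$r_{\mathbf x}=\min_{\mathbf c\in\mathbf U}\|\mathbf x-\mathbf c\|,\qquad D_{\mathbf x}=\|\mathbf x-T(\mathbf x)\|,\qquad\lambda=\frac{32d}{\varepsilon}.$$
Let $\mathbf W$ consist of the points with $D_{\mathbf x}>\lambda r_{\mathbf x}$. By (4) and Markov's inequality, each point belongs to $\mathbf W$ with probability at most $\varepsilon/4$. So $|\mathbf W|\le\varepsilon n$ with probability at least $3/4$. For $z=\infty$, this completes the proof.

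Let $z<\infty$. Every point outside $\mathbf W$ satisfies $D_{\mathbf x}^z\le(\lambda r_{\mathbf x})^{z-1}D_{\mathbf x}$. By (4),
$$\mathbb E\sum_{\mathbf x\in\mathbf X\setminus\mathbf W}D_{\mathbf x}^z\le8d\,\lambda^{z-1}\sum_{\mathbf x\in\mathbf X}r_{\mathbf x}^z.$$
With probability at least $3/4$, the sum on the left is at most four times this bound, that is, at most $\varepsilon\lambda^z\,\mathsf{opt}_z(\mathbf X,k)^z$. With probability at least $1/2$, both events hold. Taking $z$-th roots proves the theorem. ∎

For $k$-means the factor is squared, which gives $O(d^2/\varepsilon)$. For $k$-center it is $O(d/\varepsilon)$.

### 4.2 Lower bound

We show that Theorems 1 and 2 are tight up to constant factors.

**Theorem 3.** *There are absolute constants $A>1$, $m_0\ge8$ and $\kappa>0$ with the following property. Consider an unconditional norm on $\mathbb R^d$. Let $m$ be an integer with $m_0\le m\le d$, let $k\ge A^m$, and let $2^{-m}\le\varepsilon\le1/144$. Then there is a collection $\mathbf X$ of $n=3k$ distinct points such that*
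$$\mathsf{cost}_z(\mathbf X\setminus\mathbf W,T)\ge\kappa\,m\,\varepsilon^{1/z-1}\cdot\mathsf{opt}_z(\mathbf X,k)$$
*for every $z\in[1,\infty]$, every threshold tree $T$ with at most $k$ leaves, and every $\mathbf W\subseteq\mathbf X$ with $|\mathbf W|\le\varepsilon n$.*

The proof uses two lemmas. The first converts a failure to explain a clustering into cost. Let $\mathbf X$ be partitioned into nonempty clusters. We say that a tree *explains* a cluster if the region of some leaf contains this cluster and no other point of $\mathbf X$.

**Lemma 2.** *Let $\mathbf X$ be partitioned into $k$ nonempty clusters such that points of different clusters are at distance at least $\Delta$. Let $T$ be a threshold tree with at most $k$ leaves that fails to explain at least $b$ clusters. Then, for every $\mathbf W\subseteq\mathbf X$, at least $b/3-|\mathbf W|$ points $\mathbf x\in\mathbf X\setminus\mathbf W$ satisfy $\|\mathbf x-T(\mathbf x)\|\ge\Delta/2$.*

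*Proof.* For a leaf $v$, let $h_v$ be the number of clusters that meet its region, and put $E=\sum_v\max\{h_v-1,0\}$. An unexplained cluster either meets the regions of two leaves or shares a leaf with another cluster.

If $b_1$ clusters are of the first kind, then $\sum_vh_v\ge k+b_1$. There are at most $k$ leaves, so $E\ge b_1$. The number of clusters of the second kind is at most $\sum_{v:\,h_v\ge2}h_v\le2E$. Hence $E\ge b/3$.

Deleting one point decreases $E$ by at most one, so $E\ge b/3-|\mathbf W|$ after $\mathbf W$ is deleted. By the triangle inequality, the center of a leaf is at distance less than $\Delta/2$ from points of at most one cluster. So each leaf $v$ contains at least $h_v-1$ remaining points at distance at least $\Delta/2$ from its center, where $h_v$ is now counted after the deletion. ∎

The second lemma provides well-separated points that no tree can isolate with a margin. Let $\mathbf P\subseteq\mathbb R^m$ and $\delta>0$. A point $\mathbf p\in\mathbf P$ is *$\delta$-safe* in a threshold tree if the region of some leaf contains the cube $\mathbf p+[-\delta,\delta]^m$ and no other point of $\mathbf P$.

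**Lemma 3.** *There are an integer $A>1$ and a constant $\gamma>0$ such that, for every $m\ge1$, some set $\mathbf P\subseteq[0,1]^m$ of $A^m$ points has the following properties.*

*(i) Distinct points of $\mathbf P$ are at $\ell_1$-distance at least $\gamma m$.*

*(ii) For every $\beta\in[2^{-m},1]$ and every threshold tree, at least $\beta|\mathbf P|/4$ points of $\mathbf P$ are not $(\beta/m)$-safe.*

We prove Lemma 3 after deriving the theorem from it.

*Proof of Theorem 3.* All our points lie in the subspace spanned by the first $m$ coordinates. The norm restricted to this subspace is unconditional, so we may assume that (1) holds there with $m$ in place of $d$. A cut of any other direction leaves the whole subspace on one side. Hence the leaves of a threshold tree on $\mathbb R^d$ partition the subspace as the leaves of some threshold tree on $\mathbb R^m$ do.

Let $\mathbf P$, $A$ and $\gamma$ be as in Lemma 3, and put
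$$m_0=\max\{8,\lceil4/\gamma\rceil\},\qquad\beta=144\varepsilon,\qquad\delta=\beta/m.$$
Then $\beta\in[2^{-m},1]$. Take $\lfloor k/A^m\rfloor$ translates of $\mathbf P$ and add further points to obtain exactly $k$ *sites*. Place them so that all sites are at pairwise $\ell_1$-distance at least $\gamma m$. At least $k/2$ sites belong to the translates. For every site $\mathbf p$, we create the cluster
$$\{\mathbf p-\delta\mathbf 1,\ \mathbf p,\ \mathbf p+\delta\mathbf 1\},$$
where $\mathbf 1$ is the all-ones vector of $\mathbb R^m$. Let $\mathbf X$ be the union of these clusters.

Using the sites as centers and applying (1), we get
$$\mathsf{opt}_z(\mathbf X,k)\le(2k)^{1/z}\delta.\tag{6}$$
Points of different clusters are at $\ell_1$-distance at least $\gamma m-2\beta\ge\gamma m/2$. By (1), they are at distance at least $\gamma/2$ in the given norm.

Let $T$ have at most $k$ leaves. A box that contains $\mathbf p-\delta\mathbf 1$ and $\mathbf p+\delta\mathbf 1$ contains the cube $\mathbf p+[-\delta,\delta]^m$. So if $T$ explains the cluster of a site in a translate of $\mathbf P$, then this site is $\delta$-safe for that translate. By Lemma 3(ii), applied to every translate, $T$ fails to explain at least $\beta k/8=18\varepsilon k$ clusters.

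Since $|\mathbf W|\le3\varepsilon k$, Lemma 2 gives at least $3\varepsilon k$ points of $\mathbf X\setminus\mathbf W$ at distance at least $\gamma/4$ from their centers. Together with (6), this yields
$$\frac{\mathsf{cost}_z(\mathbf X\setminus\mathbf W,T)}{\mathsf{opt}_z(\mathbf X,k)}\ge\frac{(3\varepsilon k)^{1/z}\,\gamma/4}{(2k)^{1/z}\,\delta}\ge\frac{\gamma}{576}\,m\,\varepsilon^{1/z-1}.\qquad∎$$

*Proof of Lemma 3.* Put $V=e^{-m}$ and $\eta=4^{-m}V/(4m)$. Since $1/\eta=2^{O(m)}$, there is an absolute integer $A$ such that, for all $m\ge1$, the number $A^m$ is at least $1/\eta$ and at least the sample size required for (2). Let $\mathbf P$ consist of $A^m$ independent uniform points of $[0,1]^m$, and put $\gamma=1/(6eA^2)$.

An $\ell_1$-ball of radius $\gamma m$ has volume $(2\gamma m)^m/m!\le(2e\gamma)^m$. So (i) fails with probability at most $A^{2m}(2e\gamma)^m\le1/3$. We can therefore fix a set $\mathbf P$ that satisfies both (i) and (2).

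To prove (ii), fix $\beta$ and a threshold tree, and put $\delta=\beta/m$. For a node $v$, let $B_v$ be the intersection of its region with $[0,1]^m$. If a leaf $v$ contains a $\delta$-safe point, then $|\mathbf P\cap B_v|=1$, and (2) gives $\operatorname{vol}(B_v)\le2\eta\le V$. On the path from the root to this leaf, we *mark* the first node whose box has volume at most $V$. No marked node is an ancestor of another, so the boxes of the marked nodes are pairwise disjoint. Together they contain all $\delta$-safe points.

We first bound the number of marked nodes. Let $v$ be marked, and let $\mathbf p\in B_v$ be $\delta$-safe. The box of the parent of $v$ has volume greater than $V$, and the cut $(i,\theta)$ at the parent removes a part of this box. The cube around $\mathbf p$ lies on one side of the cut, so $|\mathbf p[i]-\theta|\ge\delta$. Hence the $i$-th side of $B_v$ has length at least $\delta$, while the $i$-th side of the parent's box has length at most $1$. The other sides are unchanged, so $\operatorname{vol}(B_v)>\delta V$. There are therefore at most $1/(\delta V)$ marked nodes.

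Next, let $v$ be marked, and let $a_1,\dots,a_m$ be the side lengths of $B_v$. Suppose that $a_i<1$. Then one end of the $i$-th side is the threshold of a cut on the path to $v$, and every $\delta$-safe point of $B_v$ is at distance at least $\delta$ from this threshold. So the $i$-th coordinates of these points lie in an interval of length
$$a_i-\delta\le a_i\,e^{-\delta/a_i}\le a_i^{1+\delta},$$
where we used $1/a_i\ge\ln(1/a_i)$. The bound $a_i^{1+\delta}$ is trivial if $a_i=1$. Consequently, the $\delta$-safe points of $B_v$ lie in a box of volume at most
$$\operatorname{vol}(B_v)^{1+\delta}\le V^\delta\operatorname{vol}(B_v)=e^{-\beta}\operatorname{vol}(B_v).$$

We apply (2) to each of these boxes and sum over the marked nodes. The fraction of points of $\mathbf P$ that are $\delta$-safe is at most
$$e^{-\beta}+\frac{\eta}{\delta V}\le\Big(1-\frac\beta2\Big)+\frac{4^{-m}}{4\beta}\le1-\frac\beta4,$$
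because $2^{-m}\le\beta\le1$. ∎

Apply Theorem 3 with $z=1$, $\varepsilon=1/144$ and $m=\min\{d,\lfloor\log_Ak\rfloor\}$. If $m<m_0$, use the trivial lower bound $1$ instead. Combined with Theorem 1, this gives the following corollary.

**Corollary 2.** *For every unconditional norm on $\mathbb R^d$, the price of $k$-median is $\Omega(\min\{d,\log k\})$. For $k\ge A^d$, it is $\Theta(d)$. The hidden constants do not depend on the norm.*

Finally, some assumption on the norm is necessary.

**Observation 3.** *Over all norms on $\mathbb R^2$, the price of $2$-median is unbounded.*

*Proof.* For $\alpha>0$, let $\|\mathbf y\|=|\mathbf y[1]-\mathbf y[2]|+\alpha\,|\mathbf y[1]+\mathbf y[2]|$. Take the two clusters $\{(j-1,-1),(j,0),(j+1,1)\}$ for $j=1,2$. Their total cost is at most $8\alpha$, and points of different clusters are at distance at least $1$.

Every box that contains one cluster contains the middle point of the other, so no tree explains either cluster. By Lemma 2, every tree with at most two leaves has cost at least $1/2$. Letting $\alpha\to0$ proves the claim. ∎

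## 5 Conclusion

We have determined, up to a constant factor, how the price of explainability for $k$-median depends on the dimension. The answer is the same for all unconditional norms. If a small fraction of outliers may be discarded, the same tree also gives dimension-only bounds for $k$-means and $k$-center. Several questions remain.

Our constants are not sharp. For the Manhattan distance and $k\to\infty$, does the price divided by $d$ converge as $d$ grows, and to what limit? Our lower bound with outliers requires $\varepsilon\ge2^{-d}$. What is the right trade-off for smaller $\varepsilon$? Finally, Lemma 1 bounds the price for an arbitrary norm by $8\cdot\max_{\mathbf y\ne0}(\|\mathbf y\|/\|\mathbf y\|_\infty)\cdot\max_{\mathbf y\ne0}(\|\mathbf y\|_1/\|\mathbf y\|)$, and this quantity can be minimized over rescalings of the coordinates. Is the resulting bound tight for Mahalanobis distances, which model correlated features?
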